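\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand\AND{\quad\text{and}\quad}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\hor{\mathfrak{h}}
\newcommand\mm{\mathsf m}
\newcommand\res{\mathsf{res}}
\newcommand\uno{\mathbf{1}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}

\numberwithin{equation}{section}

\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}

\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}
\theoremstyle{mydef}
\newtheorem{dfn}[equation]{Definition.}
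\newtheorem{rmk}[equation]{Remark.}
\newtheorem{rmks}[equation]{Remarks.}

\begin{document}
\title[Boundary representations for every eigenvalue]
{Boundary representations on trees for every complex eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a stochastic irreducible nearest neighbour operator on a countable
tree without leaves, which need not be locally finite. We show that for every
$\la\in\C$, the $\la$-harmonic functions and the $\la$-polyharmonic functions of
each order have a unique integral representation by distributions on the
boundary. This removes all restrictions on $\la$ from theorems of Picardello and
Woess. The kernel can be chosen as a product of edge weights, like the Martin
kernel, or else as a single polynomial in $\la$. The Martin kernel itself gives
the representation at precisely those points of the resolvent set where it has no
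pole. When $P$ is invariant under a vertex-transitive group and the degree is at
least $3$, there is an equivariant kernel for every $\la\ne0$, and we list all
cases in which there is none for $\la=0$.
\end{abstract}

\maketitle
\baselineskip 15pt

\section{Introduction}\label{sec:intro}

Consider a countable tree $T$ in which every vertex has at least two, and possibly
infinitely many, neighbours. Let $P=\bigl(p(x,y)\bigr)$ be a stochastic matrix
whose positive entries are exactly those at pairs of neighbours. We write
$$
Pg(x)=\sum_y p(x,y)g(y)\,,
$$
and this notation always includes the requirement of absolute convergence.
Given $\la\in\C$, the solutions of $Ph=\la h$ are the \emph{$\la$-harmonic
functions,} and the solutions of $(P-\la)^ng=0$ are the \emph{$\la$-polyharmonic
functions of order $n$.} The problem is to write each $\la$-harmonic function,
in a unique way, as the integral of a kernel against a distribution (a finitely
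additive complex measure) on the space of ends of $T$.

For locally finite trees and real $\la$ above the spectral radius $\rho$, this was
done by {\sc Cartier}~\cite{Ca}, using the Martin kernel. Vertices of infinite
degree are treated by {\sc Woess}~\cite[Ch.~9]{W}. Complex eigenvalues were studied
by {\sc Mantero and Zappa}~\cite{MZ} for simple random walk on a homogeneous tree,
and by {\sc Fig\`a-Talamanca and Steger}~\cite{FS} for anisotropic walks.
{\sc Picardello and Woess}~\cite{PW1} proved the representation on arbitrary trees
for $\la\in\res^*(P)$, the part of the $\ell^2$-resolvent set where no diagonal
element of the Green function vanishes, and for $\la=\pm\rho$ in the
$\rho$-transient case.

Further eigenvalues have been reached in two ways. For Schr\"odinger operators on
trees of bounded degree, {\sc Anantharaman and Sabri}~\cite{AS} obtained the
representation for non-real $\la$ and, from boundary values of the Green function,
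for almost every $\la$ in the absolutely continuous spectrum.
{\sc Picardello and Woess}~\cite{PW2} showed that it holds whenever the oriented
edges carry \emph{$\la$-weights,} which imitate the quotients of the Green
function. They point out that such weights might fail to exist for some $\la$, and
the spectrum other than $\pm\rho$ is not covered there. In a different direction,
{\sc Bux, Hilgert and Weich}~\cite{BHW} prescribe the kernel and adapt the operator
to it by adding a potential.

Our first result, Theorem \ref{thm:all}, is that \emph{$\la$-weights exist for
every $T$, every $P$ and every $\la\in\C$.} So the representation theorem holds
without any hypothesis. It holds at eigenvalues of $P$ on $\ell^2$, in the singular
continuous spectrum, at zeros of the Green function, and for harmonic functions of
recurrent walks. The idea is to run the recursion for the Green function outwards
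from a root, starting with a non-real value. The weights can never be chosen
entire in $\la$. However, if the product form is given up, there is one kernel,
polynomial in $\la$, which works for all $\la$ at once (Theorem
\ref{thm:polynomial}). We also find the exact part of the resolvent set on which
the Martin kernel works (Theorem \ref{thm:martin}). It can be strictly larger than
$\res^*(P)$.

The new kernels depend on a root, and one would like to have kernels which respect
the symmetries of $P$. For walks invariant under a vertex-transitive group, on
trees of degree at least $3$, the Martin kernel achieves this for non-zero $\la$
in the resolvent set \cite{PW1}. Theorem \ref{thm:equi} settles the question for
all $\la$. For each real $\la\ne0$, the Martin kernel has a boundary value which
gives the representation. For $\la=0$, an equivariant kernel exists except in an
explicit list of cases, and in those cases there is none. Thus the loss of symmetry
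in Theorem \ref{thm:all} cannot be avoided, even inside the resolvent set.

We then pass to polyharmonic functions. Their boundary representation is due to
{\sc Cohen, Colonna, Gowrisankaran and Singman}~\cite{CCGS} for simple random walk
on a homogeneous tree and $\la=1$, and to \cite{PW1} for general $P$ and
$\la\in\res^*(P)$. Theorem \ref{thm:poly} gives it for every $\la\in\C$. The
appendix removes the excluded value $\la=0$ from the corresponding result of
\cite{PW1} on ``forward only'' operators.

\section{Basic facts}\label{sec:basic}

Neighbourhood is denoted by $x\sim y$, the graph distance by $d(x,y)$, and the
space of ends by $\partial T$. We write $\pi(x,y)$ and $\pi(x,\xi)$ for the geodesics
from $x$ to a vertex $y$ and to an end $\xi$, and $x^\xi$ for the neighbour of $x$ on
$\pi(x,\xi)$. Fix a root $o$. Each $y\ne o$ has a predecessor $y^-$ on $\pi(o,y)$, and
is a \emph{successor} of $y^-$. Terms containing $o^-$ are to be omitted from all
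formulas. Every vertex has a successor, so that
$$
b(x)=\sum_{y:\,y^-=x}p(x,y)>0\,.
$$
A \emph{branch point} is a vertex with at least two successors. The root is one.
Let $T_x$ and $\partial T_x$ be the sets of vertices and ends whose geodesic from $o$
passes through $x$. The \emph{confluent} $x\wedge\xi$ is the last common vertex of
$\pi(o,x)$ and $\pi(o,\xi)$.

As in \cite{PW1}, a \emph{distribution} $\nu$ assigns a complex number
$\nu[x]=\nu(\partial T_x)$ to each $x\in T$ in such a way that
\begin{equation}\label{eq:add}
\nu[x]=\sum_{y:\,y^-=x}\nu[y]\,,\quad\text{with absolute convergence.}
\end{equation}
A function on $\partial T$ is \emph{locally constant} if it is a finite sum
$\sum_i c_i\uno_{\partial T_{x_i}}$. Its integral $\sum_i c_i\,\nu[x_i]$ is well
defined by \eqref{eq:add}.

\begin{dfn}\label{def:kernel}
A \emph{kernel} is a function $k:T\times\partial T\to\C$ which is locally constant in
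the second variable. The \emph{transform} of a distribution $\nu$ is the function
$x\mapsto\int_{\partial T}k(x,\xi)\,d\nu(\xi)$. The kernel is \emph{confluent} if
$k(x,\xi)$ depends only on $x$ and $x\wedge\xi$. It is a \emph{$\la$-Poisson kernel} if
$k(o,\cdot)=1$, each $k(\cdot,\xi)$ is $\la$-harmonic, and the transform is a bijection
from the distributions onto the $\la$-harmonic functions.
\end{dfn}

The operator $P$ always acts on the first variable of a kernel. Following
\cite{PW2}, complex numbers $f(x,y)$, where $x\sim y$, are called
\emph{$\la$-weights} if
\begin{gather}
f(x,y)\Bigl(\la-\sum_{v\sim x,\;v\ne y}p(x,v)f(v,x)\Bigr)=p(x,y)\,,\label{eq:W1}\\
f(x,y)f(y,x)\ne1\,,\label{eq:W2}
\end{gather}
with absolute convergence. Equation \eqref{eq:W1} implies $f(x,y)\ne0$. It can be
written as
\begin{equation}\label{eq:w}
\begin{gathered}
f(x,y)\,w(x)=p(x,y)\bigl(1-f(x,y)f(y,x)\bigr)\,,\\
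\text{where}\quad w(x)=\la-\sum_{v\sim x}p(x,v)f(v,x)\,.
\end{gathered}
\end{equation}
So, given \eqref{eq:W1}, condition \eqref{eq:W2} means that $w(x)\ne0$. Extend $f$
multiplicatively along geodesics, with $f(x,x)=1$, and define the confluent
\emph{product kernel}
$$
k_f(x,\xi)=\frac{f(x,x\wedge\xi)}{f(o,x\wedge\xi)}\,.
$$
It is characterised by $k_f(o,\xi)=1$ and $k_f(x,\xi)=f(x,x^\xi)\,k_f(x^\xi,\xi)$. We
have $v^\xi=x$ for each neighbour $v\ne x^\xi$ of $x$. Therefore \eqref{eq:W1} says
exactly that all the functions $k_f(\cdot,\xi)$ are $\la$-harmonic.

Let $\mm$ be the measure on $T$ with $\mm(o)=1$ and $\mm(x)p(x,y)=\mm(y)p(y,x)$. Then
$P$ is a self-adjoint contraction of $\ell^2(T,\mm)$, and its resolvent set $\res(P)$
is connected. The \emph{Green function} $G(\cdot,y|z)=(z-P)^{-1}\de_y$ is an analytic
$\ell^2$-valued function of $z\in\res(P)$. For $|z|>1$ we have
$G(x,y|z)=\sum_n p^{(n)}(x,y)z^{-n-1}$, and stopping the walk at its first visit to
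$v$ gives
\begin{equation}\label{eq:mult}
G(x,y|z)\,G(v,v|z)=G(x,v|z)\,G(v,y|z)\quad\text{for }v\in\pi(x,y)\,;
\end{equation}
see \cite[\S2]{PW1}. This extends analytically to $\res(P)$. The set
$$
\res^*(P)=\{z\in\res(P):G(x,x|z)\ne0\text{ for all }x\}
$$
contains $\C\setminus\R$, because $\im G(x,x|z)$ and $\im z$ have opposite signs.
For $z\in\res^*(P)$, the \emph{Green weights} $G(x,y|z)/G(y,y|z)$ are $z$-weights with
$w(x)=1/G(x,x|z)$. This follows from \eqref{eq:mult} on evaluating
$(z-P)G(\cdot,y|z)=\de_y$ and $(z-P)G(\cdot,x|z)=\de_x$ at $x$. Their product kernel is
the \emph{Martin kernel}
\begin{equation}\label{eq:martin}
K(x,\xi|z)=\frac{G(x,v|z)}{G(o,v|z)}\,,\quad\text{for any vertex }
v\in\pi(x\wedge\xi,\xi)\,.
\end{equation}
It is meromorphic in $z\in\res(P)$. The Green weights do not vanish, so that
$G(o,v|z)\ne0$ for all $v$ when $z\in\res^*(P)$.

The following notion takes care of vertices of infinite degree. An \emph{analytic
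family at $t_0$} consists of analytic germs $t\mapsto k(x,\xi|t)$ at $t_0$, depending
only on $x$ and $x\wedge\xi$, such that for each $x$ and $\xi$ the map
$t\mapsto\bigl(p(x,y)k(y,\xi|t)\bigr)_{y\sim x}$ is an analytic germ with values in
$\ell^1$. The Taylor coefficients of such a family are confluent kernels, and $P$ may
be applied to its Taylor series term by term.

\section{The integral representation for every eigenvalue}\label{sec:intrep}

We first decide which confluent kernels are Poisson kernels.

\begin{lem}\label{lem:main}
Let $k$ be a confluent kernel such that $Pk$ is defined and confluent.
\\[3pt]
\emph{(a)} For each branch point $x$ there is a number $c(x)$ such that
$$
p(x,y)\bigl(k(y,\xi)-k(y,\eta)\bigr)=c(x)\quad\text{whenever }\;
y^-=x,\;\xi\in\partial T_y,\;\eta\in\partial T_x\setminus\partial T_y\,.
$$
\emph{(b)} If $h$ is the transform of a distribution $\nu$, then $Ph$ is defined and
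equals $\int_{\partial T}Pk(\cdot,\xi)\,d\nu(\xi)$.
\end{lem}

\begin{proof}
(a) By confluence, $j(y)=k(y,\xi)-k(y,\eta)$ depends only on $y$. Take distinct
successors $y,y'$ of $x$, and ends $\xi\in\partial T_y$, $\eta\in\partial T_{y'}$. The
function $k(\cdot,\xi)-k(\cdot,\eta)$ equals $j(y)$ at $y$ and $-j(y')$ at $y'$, and it
vanishes at the other neighbours of $x$. Since $Pk(x,\xi)=Pk(x,\eta)$, we get
$p(x,y)j(y)=p(x,y')j(y')$.

(b) Put $c(x)=1$ when $x$ is not a branch point. For each $x$, with
$\pi(o,x)=[x_0,\dots,x_n]$, we fix a successor $x^+$, an end $\eta\in\partial T_{x^+}$,
and for each branch point $x_i$ with $i<n$ an end $\xi_i$ with $x\wedge\xi_i=x_i$.
Consider the finitely supported measure
$$
\nu^x=\sum_i\bigl(\nu[x_i]-\nu[x_{i+1}]\bigr)\de_{\xi_i}+\nu[x]\,\de_\eta\,,
$$
where the sum runs over those $i$. Its transform $H_x$ is a finite linear combination
of functions $k(\cdot,\xi)$, and it involves only the values of $\nu$ along $\pi(o,x)$.
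We have $\nu^x[x_i]=\nu[x_i]$ for all $i\le n$. So every function of $x\wedge\xi$ has
the same integral with respect to $\nu$ and $\nu^x$. In particular, $h=H_x$ on
$\pi(o,x)$.

Let $y^-=x$. If $x$ is a branch point, then
$k(y,\xi)-j(y)\uno_{\partial T_y}(\xi)$ is a function of $x\wedge\xi$. Hence
\begin{equation}\label{eq:key}
p(x,y)\bigl(h(y)-H_x(y)\bigr)=c(x)\bigl(\nu[y]-\de_{x^+}(y)\,\nu[x]\bigr)\,.
\end{equation}
If $x$ is not a branch point, this is still true, as both sides vanish. By
\eqref{eq:add}, the right hand side is absolutely summable over $y$, with sum $0$.
Therefore $Ph(x)$ is defined, and
$$
Ph(x)=PH_x(x)=\int_{\partial T}Pk(x,\xi)\,d\nu^x(\xi)
=\int_{\partial T}Pk(x,\xi)\,d\nu(\xi)\,.\qedhere
$$
\end{proof}

\begin{pro}\label{pro:crit}
Let $k$ be a confluent kernel with $k(o,\cdot)=1$ and $Pk=\la k$. Then $k$ is a
$\la$-Poisson kernel if and only if $c(x)\ne0$ at every branch point $x$.
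\end{pro}

\begin{proof}
All transforms are $\la$-harmonic by Lemma \ref{lem:main}(b). Suppose that $c$ has no
zero, and let $h$ be $\la$-harmonic. A distribution with transform $h$ must satisfy
$\nu[o]=h(o)$ and \eqref{eq:key}. These equations determine $\nu$ recursively, which
proves uniqueness.

For existence, we use the same equations to define $\nu$. Assume that $\nu$ has been
defined along $\pi(o,x)$, that \eqref{eq:add} holds at the vertices preceding $x$, and
that $H_x=h$ on $\pi(o,x)$. This is true for $x=o$. The function $h-H_x$ is
$\la$-harmonic and vanishes at $x$ and $x^-$. So the left hand side of \eqref{eq:key}
is absolutely summable over the successors $y$ of $x$, with sum $0$. Consequently,
the numbers $\nu[y]$ defined by \eqref{eq:key} satisfy \eqref{eq:add} at $x$. The
measure $\nu^y$ agrees with $\nu$ along $\pi(o,y)$. Applying the proof of Lemma
\ref{lem:main}(b) to it, we find that $H_y=H_x$ on $\pi(o,x)$ and that \eqref{eq:key}
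holds with $H_y(y)$ in place of $h(y)$. Thus $H_y=h$ on $\pi(o,y)$, which completes the
induction. The transform of $\nu$ at $x$ is $H_x(x)=h(x)$.

Conversely, let $x$ be a branch point closest to $o$ with $c(x)=0$, and let $y\ne y'$
be successors of $x$. Put $h=0$ outside $T_y\cup T_{y'}$, and $h(y)=1/p(x,y)$,
$h(y')=-1/p(x,y')$. As $b>0$, we can extend $h$ recursively to a $\la$-harmonic
function, by giving a common value to all successors of each vertex of
$T_y\cup T_{y'}$. Suppose that $h$ is the transform of $\nu$. Then $\nu[o]=0$, and
\eqref{eq:key} shows inductively that $\nu$ vanishes along $\pi(o,x)$. So $H_x=0$, and
\eqref{eq:key} at $x$ gives $h(y)=0$, a contradiction.
\end{proof}

If $f$ satisfies \eqref{eq:W1} and $y^-=x$, then
\begin{equation}\label{eq:jump}
k_f(y,\cdot)-f(y,x)\,k_f(x,\cdot)=\frac{1-f(x,y)f(y,x)}{f(o,y)}\;\uno_{\partial T_y}\,.
\end{equation}
When $x$ is a branch point, the fraction equals $c(x)/p(x,y)$. So we recover the
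theorem of \cite{PW2} that the product kernel of $\la$-weights is a $\la$-Poisson
kernel. We now show that this theorem always applies.

\begin{thm}\label{thm:all}
For every $\la\in\C$ there exist $\la$-weights $f$. A function $h:T\to\C$ is
$\la$-harmonic if and only if
$$
h(x)=\int_{\partial T}k_f(x,\xi)\,d\nu(\xi)
$$
for a distribution $\nu$. This distribution is unique, and it is given by
$$
\nu[o]=h(o)\AND
\nu[y]=f(o,y)\,\frac{h(y)-f(y,y^-)h(y^-)}{1-f(y^-,y)f(y,y^-)}\,,\quad y\ne o\,.
$$
For real $\la$, the weights can be taken as the values at $z=\la$ of one system of
rational functions $f(x,y|z)$, whose product kernel is an analytic family at every
real point.
\end{thm}

\begin{proof}
For non-real $\la$ we take the Green weights. For real $\la$, define rational
functions of $z$ by
$$
\varphi_o=-i\AND
\varphi_x=\frac1{b(x)}\Bigl(z-\frac{p(x,x^-)}{\varphi_{x^-}}\Bigr),\quad x\ne o\,.
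$$
For real $z$ and $p>0$, the map $\zeta\mapsto z-p/\zeta$ preserves the open lower
half-plane. Hence all $\varphi_x(z)$ lie in that half-plane. On the edges which point
towards the root, put $f(y,y^-|z)=\varphi_{y^-}$. For the edge $(x,x^-)$, equation
\eqref{eq:W1} reads $\varphi_{x^-}\bigl(z-b(x)\varphi_x\bigr)=p(x,x^-)$, which is true by
construction.

On the edges $(x,y)$ with $y^-=x$, we use \eqref{eq:W1} as a recursive definition:
$$
f(x,y|z)=\frac{p(x,y)}{z-\bigl(b(x)-p(x,y)\bigr)\varphi_x-p(x,x^-)f(x^-,x|z)}\,.
$$
For real $z$, the denominator has positive imaginary part. If $x=o$, this is because
$b(o)>p(o,y)$. If $x\ne o$, it is because $b(x)\ge p(x,y)$ and, by induction,
$\im f(x^-,x|z)<0$. So all weights lie in the open lower half-plane. The product of two
such numbers is never $1$, which gives \eqref{eq:W2}.

The sums in \eqref{eq:W1} converge absolutely, since $f(y,x|z)=\varphi_x$ for all
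successors $y$ of $x$. For the same reason, $k_f(y,\xi|z)$ is one and the same rational
function for all successors $y\ne x^\xi$, so that we have an analytic family at each
real point. The representation follows from Proposition \ref{pro:crit}, and the
formula for $\nu$ follows by integrating \eqref{eq:jump}.
\end{proof}

The invariance of a half-plane under this recursion is a standard tool for Green
functions on trees at non-real $z$; see e.g. {\sc Klein}~\cite{Kl} and \cite{AS}. Here,
$z$ is real and the imaginary part is put in at the root.

Next, we ask for one kernel which works in the whole plane.

\begin{thm}\label{thm:polynomial}
\emph{(a)} There are no entire functions $f(x,y|z)$ which form $z$-weights for every
$z\in\C$.
\\[3pt]
\emph{(b)} There are real polynomials $L(x,\xi|z)$ in $z$, of degree at most $d(o,x)$,
such that $L(\cdot,\cdot|\la)$ is a confluent $\la$-Poisson kernel for every
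$\la\in\C$. They form an analytic family at every point.
\end{thm}

\begin{proof}
(a) Otherwise, the entire function $\kappa(x,y)=f(x,y|z)f(y,x|z)$ omits $0$ and $1$, so
it is constant by Picard's theorem. By \eqref{eq:w},
$p(x,y)f(y,x|z)=w(x|z)\,\kappa(x,y)/\bigl(1-\kappa(x,y)\bigr)$. Summing over $y$, we get
$z=C\,w(x|z)$ with $C$ independent of $z$. Since $w(x|0)\ne0$, we have $C=0$, which is
absurd.

(b) For $v\in T$, define $u_v:T\to\R[z]$ as follows. It vanishes outside $T_v$. We put
$u_o(o)=1$, and $u_v(v)=1/p(v^-,v)$ for $v\ne o$. For $x\in T_v$ and $y^-=x$, we put
$$
u_v(y)=\frac{z\,u_v(x)-p(x,x^-)u_v(x^-)-\de_v(x)}{b(x)}\,.
$$
Then $(z-P)u_o=\de_o$, and $(z-P)u_v=\de_v-\de_{v^-}$ for $v\ne o$. Set
$$
L(x,\xi|z)=\sum_{v\in\pi(o,\xi)}u_v(x)=\sum_{v\in\pi(o,x\wedge\xi)}u_v(x)\,.
$$
This is confluent, has the stated degree, and $L(o,\xi|z)=1$. Only finitely many terms
of the first sum are non-zero on a given ball, and the sum telescopes when we apply
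$z-P$. Hence $PL=zL$. At each branch point, $c(x)=p(x,y)u_y(y)=1$, so that Proposition
\ref{pro:crit} applies. Finally, $L(y,\xi|z)$ is the same polynomial for all successors
$y\ne x^\xi$ of $x$, so that the family is analytic.
\end{proof}

The criterion also tells us how far the Martin kernel reaches. Let
$$
\res_o(P)=\{\la\in\res(P):G(o,x|\la)\ne0\text{ for every branch point }x\}
\supset\res^*(P)\,.
$$

\begin{thm}\label{thm:martin}
If $\la\in\res_o(P)$, then $K$ is an analytic family at $\la$, and $K(\cdot,\cdot|\la)$
is a $\la$-Poisson kernel. If $\la\in\res(P)\setminus\res_o(P)$, then one of the
functions $K(x,\xi|\,\cdot\,)$ has a pole at $\la$.
\end{thm}

\begin{proof}
Let $\la\in\res_o(P)$ and fix $\xi$. We have $PK=zK$ for non-real $z$. Suppose that
$K(\cdot,\xi|z)$ has no pole at $\la$ on $\pi(o,x)$. If $x$ has only one successor, then
the equation at $x$ shows that there is no pole at that successor either.

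If $x$ is a branch point, then so is $v=x\wedge\xi$. By \eqref{eq:martin},
$K(y,\xi|z)=G(y,v|z)/G(o,v|z)$ for $y=x$ and for all $y\sim x$, with one exception,
namely $y=x^\xi$ when $v=x$. In that case, we compare $(z-P)K(x,\xi|z)=0$ with
$(z-P)G(\cdot,x|z)=\de_x$ and obtain
$$
K(y,\xi|z)=\frac{G(y,x|z)+1/p(x,y)}{G(o,x|z)}\,.
$$
So by induction there are no poles. The map $g\mapsto\bigl(p(x,y)g(y)\bigr)_y$ is
bounded from $\ell^2(T,\mm)$ to $\ell^1$. Hence the same formulas show that the family
is analytic at $\la$, and $PK=\la K$ holds at $z=\la$ by continuity. They also give
$c(x)=1/G(o,x|\la)\ne0$.

Now let $G(o,x|\la)=0$ for a branch point $x$. Since $(\la-P)G(\cdot,x|\la)=\de_x$, there
is $y$ with $d(x,y)\le1$ and $G(y,x|\la)\ne0$. Choose $\xi\in\partial T_x$, and choose it
outside $\partial T_y$ if $y$ is a successor of $x$. Then
$K(y,\xi|z)=G(y,x|z)/G(o,x|z)$ has a pole at $\la$.
\end{proof}

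\begin{rmks}\label{rmks:sharp}
(a) The set $\res_o(P)$ can be strictly larger than $\res^*(P)$. Take $T=\Z$ with $o=0$,
$p(0,\pm1)=1/2$ and $p(x,x^-)=9/10$ for $x\ne0$. The essential spectrum is
$[-3/5,3/5]$. For $\la=3/4$, the $\ell^2(\mm)$-solutions on each half-line are the
multiples of $(3/2)^{|x|}$. This function violates the equation at $0$, so that
$\la\in\res(P)$ and $G(0,0|\la)=-4/3$. As $0$ is the only branch point,
$\la\in\res_o(P)$. But $G(-1,1|\la)=\frac32G(0,1|\la)$, and the equation for
$G(\cdot,1|\la)$ at $0$ gives $G(1,1|\la)=0$.

(b) The standing assumption that $T$ has no leaves is needed. A half-line with two
leaves attached to its origin has only one end, while its $0$-harmonic functions form
a space of dimension two.\hfill$\square$
\end{rmks}

\section{Equivariant kernels for transitive group actions}\label{sec:invariance}

In this section, $\Gamma$ is a group of automorphisms of $T$ which preserves $P$ and is
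transitive on the vertices. The degree is at least $3$ and may be infinite. A kernel
with $k(o,\cdot)=1$ is \emph{equivariant} if
$$
k(\gamma x,\gamma\xi)=k(x,\xi)\,k(\gamma o,\gamma\xi)\quad\text{for all }
\gamma\in\Gamma,\ x\in T,\ \xi\in\partial T\,.
$$
Thus $\Gamma$ permutes the lines $\C\cdot k(\cdot,\xi)$ in the same way as it permutes
the ends.

We call the $\Gamma$-orbits of unoriented edges \emph{colours.} If the edge $[x,y]$ has
colour $e$, put $a_e=\sqrt{p(x,y)p(y,x)}$. The \emph{multiplicity} $m_e$ is the number of
edges of colour $e$ at a vertex. It is finite, and
\begin{equation}\label{eq:sum}
\sum_e m_ea_e^2=p^{(2)}(o,o)\le1\,.
\end{equation}

\begin{thm}\label{thm:equi}
\emph{(a)} An equivariant $\la$-Poisson kernel exists for every $\la\ne0$. For non-real
$\la$, it can be taken to be $K(x,\xi|\la)$. For real $\la\ne0$, it can be taken to be
the limit of $K(x,\xi|z)$ as $z\to\la$ with $\im z>0$, which always exists.
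\\[3pt]
\emph{(b)} An equivariant $0$-Poisson kernel exists if and only if none of the
following holds, for any numbering $0,1,\dots$ of the colours.
\begin{enumerate}
\item[(i)] There are two colours, with multiplicities $(1,m)$, $m\ge2$, and
$a_0=m\,a_1$ or $a_0^2=m\,a_1^2$.
\item[(ii)] There are three colours, with multiplicities $(1,1,1)$, and $a_0=a_1+a_2$ or
$a_0^2=a_1^2+a_2^2$.
\item[(iii)] There are three colours, with multiplicities $(1,m,1)$, $m\ge2$, and
$a_0:a_1:a_2=(m+1):2:(m-1)$.
\end{enumerate}
\end{thm}

For finitely generated free groups and free products of groups of order two, the study
of the Green function and its boundary values goes back to {\sc Aomoto}~\cite{Ao} and
\cite{FS}, and part (a) extends their work. The quadratic equations below come from
there; see also \cite[\S4]{PW1}. A \emph{$\la$-solution} is a family of complex numbers
$\bigl(w,(s_e)\bigr)$ with
\begin{equation}\label{eq:sol}
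w\ne0\,,\qquad s_e(w+s_e)=a_e^2\;\text{ for all }e\,,\qquad w+\sum_e m_es_e=\la\,,
\end{equation}
where the series converges absolutely. Note that $s_e\ne0$ and $w=a_e^2/s_e-s_e$.

\begin{lem}\label{lem:reduce}
\emph{(a)} The formula $f(x,y)=s_e/p(y,x)$, where $e$ is the colour of $[x,y]$, gives a
bijection between $\la$-solutions and $\Gamma$-invariant $\la$-weights. The product
kernels of these weights are equivariant $\la$-Poisson kernels.
\\[3pt]
\emph{(b)} If $T$ is locally finite, then every equivariant $\la$-Poisson kernel arises
in this way.
\end{lem}

\begin{proof}
(a) For a $\la$-solution, \eqref{eq:W1} holds by substitution, and $w(x)=w\ne0$.
Conversely, for invariant weights, $w(x)=w$ is constant. By \eqref{eq:w},
$$
p(y,x)f(x,y)=a_e^2\bigl(1-f(x,y)f(y,x)\bigr)/w\,.
$$
This is symmetric in $x$ and $y$, so it is a number $s_e$ which depends only on the
colour. Then $f(x,y)f(y,x)=s_e^2/a_e^2$, and \eqref{eq:sol} follows. Equivariance holds
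because $k_f(x,\xi)=f(x,v)/f(o,v)$ for all $v\in\pi(o,\xi)$ sufficiently far from $o$.

(b) Taking $x=\gamma^{-1}o$ in the definition of equivariance, we see that $k$ has no
zeros. The quotient $r(x,\xi)=k(x,\xi)/k(x^\xi,\xi)$ satisfies
$r(\gamma x,\gamma\xi)=r(x,\xi)$. By local finiteness and local constancy, there is
$n\ge1$ such that $r(x,\xi)$ is determined by the first $n$ edges of $\pi(x,\xi)$ when
$x=o$. By transitivity, the same is true for all $x$. Now $Pk=\la k$ gives
$$
\frac{p(x,x^\xi)}{r(x,\xi)}=\la-\sum_{v\sim x,\;v\ne x^\xi}p(x,v)\,r(v,\xi)\,.
$$
Each $\pi(v,\xi)$ which occurs here consists of $[v,x]$ followed by $\pi(x,\xi)$. So if
$n\ge2$, we may replace $n$ by $n-1$. It follows that $r(x,\xi)=f(x,x^\xi)$ for an
invariant $f$ satisfying \eqref{eq:W1}, and $k=k_f$. Proposition \ref{pro:crit} and
\eqref{eq:jump} give \eqref{eq:W2} on the edges at $o$, and hence on all edges.
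\end{proof}

The two roots of $s(w+s)=a_e^2$ have sum $-w$ and product $-a_e^2$. Thus
\begin{equation}\label{eq:roots}
|\text{larger root}|\ge\max\{a_e,|w|/2\}\AND
|\text{smaller root}|\le\min\{a_e,2a_e^2/|w|\}\,.
\end{equation}
In particular, in a $\la$-solution all but finitely many $s_e$ are smaller roots. For $w$
outside the segment $[-2ia_e,2ia_e]$, the smaller root is the analytic function
$$
\sigma_e(w)=\frac w2\Bigl(\sqrt{1+4a_e^2/w^2}-1\Bigr)
$$
(principal branch). For a finite set $B$ of colours, write $m(B)=\sum_{e\in B}m_e$. If we
take the larger root for $e\in B$ and the smaller root otherwise, then
$w+\sum_e m_es_e$ becomes
$$
\Phi_B(w)=\bigl(1-m(B)\bigr)w+\sum_{e\notin B}m_e\sigma_e(w)-\sum_{e\in B}m_e\sigma_e(w)\,.
$$
By \eqref{eq:sum} and \eqref{eq:roots}, this is analytic for $\re w\ne0$. As
$w\to\pm\infty$,
\begin{equation}\label{eq:expand}
\begin{gathered}
\Phi_B(w)=\bigl(1-m(B)\bigr)w+C_1w^{-1}-C_2w^{-3}+O(w^{-5})\,,\\
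\text{where}\quad C_j=\sum_{e\notin B}m_ea_e^{2j}-\sum_{e\in B}m_ea_e^{2j}\,.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:curve}
Let $w_0\ne0$ and $w(t)=w_0+t^2$. There is a disc $D$ around $0$ on which, for every $e$,
the two roots of $s\bigl(w(t)+s\bigr)=a_e^2$ are given by two analytic functions of $t$.
For all but finitely many $e$, one of them is $\sigma_e\bigl(w(t)\bigr)$. Choose one
function $s_e(t)$ for each $e$, taking $\sigma_e\bigl(w(t)\bigr)$ for all but finitely
many $e$. Then $\sum_e m_e\sup_D|s_e|<\infty$, and
$$
\Lambda(t)=w(t)+\sum_e m_es_e(t)
$$
is not constant. Consequently, for each $\la$, only countably many values of $w$ occur
in $\la$-solutions.
\end{lem}

\begin{proof}
Take $D$ so small that $|t|^2<|w_0|/2$ on $D$. If $a_e<|w_0|/4$, then
$\sigma_e\bigl(w(t)\bigr)$ is analytic on $D$ and bounded by $4a_e^2/|w_0|$. For each of the
finitely many other colours, the discriminant $w(t)^2+4a_e^2$ has no zero or a double
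zero at $t=0$. Shrinking $D$, we may assume that it has no other zeros, so that it has
an analytic square root. This gives the analytic roots and the convergence.

Near a point $t$ with $\re w(t)\ne0$, we have $\Lambda=\Phi_B\circ w$ for some finite set
$B$. If $\Lambda$ is constant, then $\Phi_B$ is constant on the right or the left
half-plane. By \eqref{eq:expand}, $m(B)=1$ and $C_1=C_2=0$. So among the numbers $a_e^2$,
listed with multiplicities, one is the sum of the others, and its square is the sum of
their squares. This is impossible, since there are at least two others.

Finally, each $\la$-solution with $w\in w(D)$ comes from a zero of $\Lambda-\la$ for one of
the countably many admissible choices of branches. Countably many of the open sets $w(D)$
cover $\C\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}(a)]
The Green function is $\Gamma$-invariant for $|z|>1$, and hence on $\res(P)$. So for
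non-real $z$, the Green weights correspond to a $z$-solution
$\bigl(w(z),(s_e(z))\bigr)$ with $w(z)=1/G(o,o|z)$. This settles the case of non-real
$\la$.

Let $\im z>0$, so that $\im w>0$. Put $\theta_e=|s_e|^2/(a_e^2+|s_e|^2)$. From
$w=a_e^2/s_e-s_e$ we get $\im s_e=-\theta_e\im w$. Hence
$\im z=\bigl(1-\sum_e m_e\theta_e\bigr)\im w$, and
\begin{equation}\label{eq:theta}
\sum_e m_e\theta_e<1\,.
\end{equation}
Let $z_n\to\la\in\R\setminus\{0\}$ with $\im z_n>0$. We claim that along a subsequence,
the $z_n$-solutions converge to a $\la$-solution.

By \eqref{eq:theta}, at most one edge at a vertex has $|s_e|\ge a_e$. All other edges carry
smaller roots. If there is no such edge, then $|z-w|\le2/|w|$ by \eqref{eq:sum} and
\eqref{eq:roots}. If there is one, of colour $e$, then $-(w+s_e)$ is the smaller root for
that colour, and we get $|z|\le2/|w|$. As $\la\ne0$, the sequence $w(z_n)$ is bounded. It is
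also bounded away from $0$. Indeed, $w\to0$ would force $|s_e|\to a_e$ and $\theta_e\to1/2$
for each $e$. This contradicts \eqref{eq:theta}, because the degree is at least $3$.

Passing to a subsequence, we may therefore assume that $w(z_n)$ and all $s_e(z_n)$ have
finite, non-zero limits. Fix one colour $e'$. There is $\varepsilon>0$ with
$\theta_{e'}\ge\varepsilon$ for all $n$. Then \eqref{eq:theta} gives
$|s_e|\le a_e/\sqrt\varepsilon$ for all $e\ne e'$. By \eqref{eq:roots}, outside a finite set
of colours which does not depend on $n$, each $s_e(z_n)$ is the smaller root, and is at most
$2a_e^2/\inf_n|w(z_n)|$ in modulus. Dominated convergence proves the claim.

The set of accumulation points of $w(z)$, as $z\to\la$ in the upper half-plane, is a
decreasing intersection of compact connected subsets of the Riemann sphere. So it is
connected. It is countable by the claim and Lemma \ref{lem:curve}, and therefore it is a
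single point. In the same way, the set of accumulation points of $s_e(z)$ is connected and
contained in a set of two roots, so that it is a single point. Thus the Green weights
converge to invariant $\la$-weights, and $K$ converges to their product kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}(b)]
\emph{Non-existence.} In the cases (i)--(iii), the tree is locally finite. By Lemma
\ref{lem:reduce}, it suffices to show that there is no $0$-solution. Suppose that there is
one.

In case (i), $w=-s_0-ms_1$. This gives $a_0^2=-ms_0s_1$ and
$a_1^2=-s_0s_1-(m-1)s_1^2$. Therefore
$$
m(m-1)\,s_1^2=a_0^2-ma_1^2\AND m(m-1)\,ws_1=m^2a_1^2-a_0^2\,,
$$
where we have used $ws_1=a_1^2-s_1^2$. So $s_1=0$ or $w=0$, a contradiction.

For multiplicities $(1,m,1)$ with $m\ge1$, substituting $w=-s_0-ms_1-s_2$ gives
$$
a_0^2-ma_1^2-a_2^2=m\,s_1\bigl((m-1)s_1+2s_2\bigr)\,.
$$
If $m=1$ and $a_0^2=a_1^2+a_2^2$, this yields $s_1s_2=0$, which is impossible. If $m=1$ and
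$a_0=a_1+a_2$, it yields $s_2=a_1a_2/s_1$. In case (iii), the left hand side vanishes, and
$s_2=-(a_2/a_1)s_1$. In each of the last two situations,
$$
w=\frac{a_2^2}{s_2}-s_2=-\frac{a_2}{a_1}\Bigl(\frac{a_1^2}{s_1}-s_1\Bigr)=-\frac{a_2}{a_1}\,w\,,
$$
so that $w=0$, again a contradiction.

\smallskip
\emph{Existence.} We construct a $0$-solution in all other cases. Let $0$ be a colour for
which $a_e$ is maximal, and put $A=\sum_e m_ea_e^2-a_0^2$.

Suppose first that $a_0^2<A$. We try $w=i\tau$ with $\tau\ge2a_0$. The smaller roots are
$-ir_e$, where $r_e=\frac12\bigl(\tau-\sqrt{\tau^2-4a_e^2}\,\bigr)$. The continuous function
$\Psi(\tau)=\tau-\sum_e m_er_e$ tends to $\infty$. If $\Psi(2a_0)\le0$, then it has a zero,
which gives a $0$-solution. Otherwise $m_0=1$, because $r_0=a_0$ at $\tau=2a_0$. We then take
the larger root $-i(\tau-r_0)$ for the colour $0$. This replaces $\Psi$ by
$r_0-\sum_{e\ne0}m_er_e$. The new function has the same positive value at $2a_0$, and it is
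asymptotic to $(a_0^2-A)/\tau<0$ at infinity. So it has a zero.

From now on, let $a_0^2\ge A$. As the degree is at least $3$, we have $m_0=1$ and $a_e<a_0$
for $e\ne0$. The set $O$ of the other colours has $m(O)\ge2$. We look for a zero $w>0$ of
some $\Phi_B$. Write $\alpha(B)=\sum_{e\in B}m_ea_e\le\infty$. By monotone convergence,
$$
\Phi_B(w)\to\alpha(B^c)-\alpha(B)\quad\text{as }w\downarrow0\,.
$$
Call a finite set $B$ \emph{good} if $m(B)\ge2$ and $\alpha(B)<\alpha(B^c)$. By
\eqref{eq:expand}, $\Phi_B$ then changes sign on $(0,\infty)$, and we are done.

If $O$ is infinite, there is a good set of two colours. Any two will do when
$\alpha(O)=\infty$, and otherwise we take two with very small $m_ea_e$. If $O$ is finite, one
of the following four cases occurs.

1. $a_0>\alpha(O)$. Then $O$ is good.

2. $a_0=\alpha(O)$. Then every proper subset $B$ of $O$ with $m(B)\ge2$ is good. There is such
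a subset unless $O$ consists of one colour, or of two colours of multiplicity $1$. These
exceptions belong to (i) and (ii).

3. $a_0<\alpha(O)$ and $a_0^2>A$. Then $\Phi_{\{0\}}$ is positive near $0$. It is negative
near $\infty$, since $C_1=A-a_0^2<0$ in \eqref{eq:expand}.

4. $a_0^2=A$. If $O$ is the disjoint union of two sets, each of total multiplicity at least
$2$, then the one with smaller $\alpha$ is good. Otherwise, the multiplicities in $O$ are
$(m)$, $(1,1)$, $(1,1,1)$ or $(m,1)$, with $m\ge2$. The first two possibilities belong to (i)
and (ii). In the third, the two colours with smallest $a_e$ form a good set. In the fourth,
one of $\{1\}$ and $\{0,2\}$ is good unless $ma_1=a_0+a_2$. Together with
$a_0^2-a_2^2=ma_1^2$, that equation gives $a_0-a_2=a_1$, and we are in case (iii).
\end{proof}

\begin{rmk}\label{rmk:example}
Let $\Gamma=\Z_2*\Z_2*\Z_2$ act on its Cayley tree, and give the generators the
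probabilities $1/2$, $1/4$, $1/4$. This is case (ii), so that there is no equivariant
$0$-Poisson kernel. Nevertheless, $0\in\res(P)$. To see this, let $U_0,U_1,U_2$ be the
translations by the generators. Then $P=\frac12U_0(I+M)$ with $M=\frac12(U_0U_1+U_0U_2)$, and
$U_0U_1$, $U_0U_2$ are free. {\sc Haagerup}'s inequality \cite{Ha} says that convolution by a
function supported on the words of length $n$ in a free group has norm at most $n+1$ times
the $\ell^2$-norm of that function. Hence $\|M^n\|\le(n+1)2^{-n/2}$, and $I+M$ is invertible.
So the exception $\la=0$ in \cite[\S4]{PW1} cannot be removed by any equivariant modification
of the Martin kernel.\hfill$\square$
\end{rmk}

\section{The representation of $\la$-polyharmonic functions}\label{sec:poly}

We drop the group invariance again. A \emph{$\la$-chain} is a sequence $(k_r)_{r\ge0}$ of
confluent kernels such that $k_0$ is a $\la$-Poisson kernel and $(P-\la)k_r=k_{r-1}$ for
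$r\ge1$. The induction in the next proof is that of \cite[\S5]{PW1}.

\begin{pro}\label{pro:chain}
Let $(k_r)$ be a $\la$-chain. A function $g$ is $\la$-polyharmonic of order $n$ if and only
if
\begin{equation}\label{eq:polyrep}
g(x)=\sum_{r=0}^{n-1}\int_{\partial T}k_r(x,\xi)\,d\nu_r(\xi)
\end{equation}
for distributions $\nu_0,\dots,\nu_{n-1}$. These are uniquely determined by $g$.
\end{pro}

\begin{proof}
Each $Pk_r$ is confluent. By Lemma \ref{lem:main}(b), the operator $P-\la$ maps
$\int k_r\,d\nu$ to $\int k_{r-1}\,d\nu$, where $k_{-1}=0$. Thus \eqref{eq:polyrep} implies
$(P-\la)^ng=0$ and $(P-\la)^{n-1}g=\int k_0\,d\nu_{n-1}$. Conversely, if $(P-\la)^ng=0$, then
the last equation determines a unique distribution $\nu_{n-1}$. The function
$g-\int k_{n-1}\,d\nu_{n-1}$ is annihilated by $(P-\la)^{n-1}$, and induction on $n$ gives
existence and uniqueness.
\end{proof}

\begin{thm}\label{thm:poly}
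For every $\la\in\C$ and $n\ge1$, the $\la$-polyharmonic functions of order $n$ are exactly
the functions \eqref{eq:polyrep}, with unique distributions $\nu_r$, where
$$
k_r(x,\xi)=\frac1{r!}\,\frac{\partial^r}{\partial z^r}\,k(x,\xi|z)\Big|_{z=\la}
$$
and $k$ is any of the following.
\begin{enumerate}
\item[(a)] For arbitrary $\la$, the polynomial kernel $L$ of Theorem \ref{thm:polynomial}.
\item[(b)] For real $\la$, the rational product kernel of Theorem \ref{thm:all}.
\item[(c)] For $\la\in\res_o(P)$, and so for all non-real $\la$, the Martin kernel.
\end{enumerate}
In the situation of \S\ref{sec:invariance}, suppose that $\la\ne0$, or that none of
\emph{(i)--(iii)} in Theorem \ref{thm:equi} holds. Then there are $N\ge1$ and an analytic
family at $0$ of equivariant $(\la+t^N)$-Poisson kernels $k(\cdot,\cdot|t)$ such that the
same conclusion holds when $k_r$ is the coefficient of $t^{Nr}$.
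\end{thm}

\begin{proof}
Let $k(\cdot,\cdot|t)$ be an analytic family at $0$ such that $Pk=(\la+t^N)k$ and
$k(\cdot,\cdot|0)$ is a $\la$-Poisson kernel. Comparing Taylor coefficients, we see that the
coefficients of $t^{Nr}$, $r\ge0$, form a $\la$-chain. With $N=1$ and $z=\la+t$, this proves
(a)--(c), by Theorems \ref{thm:polynomial}, \ref{thm:all} and \ref{thm:martin}.

In the group invariant case, the proof of Theorem \ref{thm:equi} provides a $\la$-solution.
Lemma \ref{lem:curve} extends it to $\Lambda(t)$-solutions, where $\Lambda(0)=\la$ and
$\Lambda$ is not constant. After a local change of the coordinate, $\Lambda(t)=\la+t^N$. For
$v\sim x$ with $v\ne x^\xi$, the associated product kernels satisfy
$p(x,v)k(v,\xi|t)=s_e(t)\,k(x,\xi|t)$, where $e$ is the colour of $[x,v]$. Since
$\sum_e m_e\sup|s_e|<\infty$, they form an analytic family.
\end{proof}

\textbf{The isotropic case}

\smallskip
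Let $P$ be simple random walk on the tree $\T_q$ of degree $q+1\ge3$, with
$\rho=2\sqrt q/(q+1)$. Put $\hor(x,\xi)=d(x,x\wedge\xi)-d(o,x\wedge\xi)$. For $\la\in\C$, let
$F$ be a root of $qF^2-(q+1)\la F+1=0$ with $F^2\ne1$. There is such a root, because the
product of the roots is $1/q$. The constant $F$ is a system of $\la$-weights, with product
kernel $F^{\hor}$.

\begin{cor}\label{cor:iso}
Let $N=2$ if $\la=\pm\rho$, and $N=1$ for all other $\la\in\C$. Every $\la$-polyharmonic
function of order $n$ on $\T_q$ can be written uniquely as
$$
g(x)=\sum_{r=0}^{n-1}\int_{\partial T}F^{\hor(x,\xi)}\,\hor(x,\xi)^{Nr}\,d\nu_r(\xi)\,.
$$
\end{cor}

\begin{proof}
For a polynomial $R$, we have $(P-\la)\bigl(F^{\hor}R(\hor)\bigr)=F^{\hor}\,(\nabla R)(\hor)$,
where
$$
(q+1)\,\nabla R(u)=qF\bigl(R(u+1)-R(u)\bigr)+F^{-1}\bigl(R(u-1)-R(u)\bigr)\,.
$$
If $\la\ne\pm\rho$, then $qF\ne F^{-1}$, and $\nabla$ lowers the degree by exactly one. If
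$\la=\pm\rho$, then $\nabla$ is a non-zero multiple of the symmetric second difference. It
preserves even polynomials and lowers their degree by exactly two. In both cases, there is a
$\la$-chain $F^{\hor}R_r(\hor^N)$ with $R_0=1$ and $\deg R_r=r$. Apply Proposition
\ref{pro:chain} and make a triangular change of the distributions.
\end{proof}

Outside $[-\rho,\rho]$, with the smaller root $F$, this is in \cite[\S5]{PW1}. The analogue on
the hyperbolic disk, with even powers at the critical eigenvalue, is due to
{\sc Picardello, Salvatori and Woess}~\cite{PSW}.

\section{Appendix: ``forward only'' operators}\label{sec:forward}

Let $Q=\bigl(q(x,y)\bigr)$ be a stochastic matrix on $T$ such that $q(x,y)>0$ exactly when
$y^-=x$. In \cite[\S6]{PW1}, the $\la$-polyharmonic functions for $Q$ are represented for
$\la\ne0$, by means of a kernel which degenerates at $\la=0$.

The proofs of Lemma \ref{lem:main}, Propositions \ref{pro:crit} and \ref{pro:chain}, and
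Theorems \ref{thm:polynomial}(b) and \ref{thm:poly}(a) use the positivity of $p(x,y)$ only for
$y^-=x$. So they apply to $Q$. The polynomials $u_v$ are now explicit: $u_o(o)=1$,
$u_v(v)=1/q(v^-,v)$ for $v\ne o$, and
$$
u_v(x)=z^{d(v,x)-1}\bigl(z\,u_v(v)-1\bigr)\quad\text{for }x\in T_v\setminus\{v\}\,.
$$

\begin{cor}\label{cor:forward}
Let $L(x,\xi|z)=\sum_{v\in\pi(o,x\wedge\xi)}u_v(x)$. For every $\la\in\C$, including $\la=0$,
the solutions of $(Q-\la)^ng=0$ are exactly the functions \eqref{eq:polyrep}, with unique
distributions $\nu_r$, where $k_r$ is the $r$-th Taylor coefficient of $L$ at $z=\la$.
\end{cor}

\end{document}
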